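\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newcommand{\re}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\UG}{U_{\mathrm{Gauss}}}

\title{Optimal generic partitions for the Euler--Maruyama scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how far the pathwise error of the Euler--Maruyama scheme can be reduced by a choice of about $n$ stopping times which is the same for all equations. Fukasawa and Ob\l\'oj showed that hitting times of spheres multiply the squared error by $d/(d+2)$, where $d$ is the dimension of the noise, and that this is optimal among symmetric and regular partitions. We treat all partitions. For $d\ge2$ the ratio $d/(d+2)$ remains optimal. For $d=1$ even the order of convergence in probability can be improved: Gaussian steps chosen by feedback give any order below $1$ at the terminal time, or any order below $2/3$ at every fixed time. Both thresholds are sharp.
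\end{abstract}

\section{Introduction}

Consider the stochastic differential equation (SDE)
\begin{equation}\label{sde}
\dd X(s)=\sum_{j=0}^d f_j(X(s))\,\dd W^j(s),\qquad 0\le s\le1,
\end{equation}
where $W=(W^1,\dots,W^d)$ is a Brownian motion and $W^0(s)=s$. We call it \emph{smooth} if $f_j\in C^\infty(\re^p;\re^p)$ for some $p\geq 1$, $X(0)$ is deterministic and $X$ does not explode. Given stopping times $0=\pi^n_0\le\pi^n_1\le\cdots$, the Euler--Maruyama approximation starts from $X(0)$ and satisfies
\[
X^n(s)=X^n(\pi^n_m)+\sum_{j=0}^d f_j(X^n(\pi^n_m))\,(W^j(s)-W^j(\pi^n_m)),\qquad \pi^n_m\le s\le\pi^n_{m+1}.
\]
Put $U^n=\sqrt n(X^n-X)$. For $\pi^n_m=m/n$, Kurtz and Protter~\cite{KP2} and Jacod and Protter~\cite{JP} showed that $U^n$ converges in law to the solution $\UG$ of
\begin{equation}\label{UG}
\dd U=\sum_{j=0}^d Df_j(X)U\,\dd W^j-\frac1{\sqrt2}\sum_{j,l=1}^d Df_j(X)f_l(X)\,\dd\hat W^{l,j},\qquad U(0)=0,
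\end{equation}
where $\hat W$ is a $d\times d$ Brownian motion independent of $W$.

Fukasawa and Ob\l\'oj~\cite{FO} looked for a better \emph{generic} partition, that is, one which does not depend on the equation. They proved that the times
\begin{equation}\label{sphere}
\pi^n_{m+1}=1\wedge\inf\{s>\pi^n_m:\ |W(s)-W(\pi^n_m)|^2=d/n\}
\end{equation}
require asymptotically $n$ steps and give the limit $\sqrt{d/(d+2)}\,\UG$. (These results extend from Lipschitz to smooth equations by the localisation recalled in Section~\ref{pf:exp}.) They also proved that this ratio is the best possible under two kinds of hypotheses: the increments are symmetric, and their rescaled conditional moments converge uniformly in time.

Here we assume nothing except a bound on the number of steps. The table gives the best accuracy in probability that one sequence of partitions can achieve for all smooth SDEs.
\begin{center}
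\begin{tabular}{|l|c|c|}
\hline
error measured & $d=1$ & $d\ge2$\\ \hline
uniformly in time & order $1/2$, ratio $1/3$ & order $1/2$, ratio $d/(d+2)$\\
at every fixed time & any order below $2/3$ & order $1/2$, ratio $d/(d+2)$\\
at the terminal time & any order below $1$ & order $1/2$, ratio $d/(d+2)$\\ \hline
\end{tabular}
\end{center}
The schemes of higher order use the unmodified Euler--Maruyama update and conditionally Gaussian increments. The gain comes from the step sizes alone.

Hitting time schemes for $d=1$ go back to Newton~\cite{Newton} and Fukasawa~\cite{F}. Optimal designs with Gaussian increments, for error criteria based on moments, were found by Cambanis and Hu~\cite{CH} and M\"uller-Gronbach~\cite{MG,MG2}. Without symmetry, Gobet and Landon~\cite{GL} and Gobet and Stazhynski~\cite{GS} obtained sharp bounds on the quadratic variation of the error of a stochastic integral. Cai, Rosenbaum and Tankov~\cite{CRT} obtained bounds in probability for general tracking costs, and our Lemma~\ref{clock} is of this kind. A martingale with large quadratic variation can however be small at a given time with high probability, so these results do not bound the error itself. Whether a partition can exploit this fact is what separates $d=1$ from $d\ge2$. Our construction borrows the doubling device of Dudley~\cite{Dudley}. Its algebraic part follows Kalman's rank condition, whose versions for stochastic systems in $L^2$ are studied in~\cite{BQT}. Control theory was applied to the choice of discretisation times, with a mean-square criterion, in~\cite{CFRT}.

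Section~2 states the lower bound. Section~3 describes the schemes of higher order and their limits. The proofs are collected in Section~4.

\section{Lower bound for general partitions}

We work with any filtration $\{\mathcal F_s\}$ which satisfies the usual conditions and for which $W$ is a Brownian motion. A \emph{partition} is a nondecreasing sequence of stopping times with $\pi_0=0$ which equals $1$ from some finite index on. The first such index is the number of steps $N$. A sequence $\{\pi^n\}$ has \emph{cost $n$} if
\[
\Pp[N^n>(1+\eta)n]\to0\quad\text{for every }\eta>0.
\]
We usually omit the index $n$. Put $\pi(s)=\pi_m$ for $s\in[\pi_m,\pi_{m+1})$ and
\[
\xi(s)=W(s)-W(\pi(s)),\qquad Z(t)=\int_0^t\xi\,\dd W^\top,\qquad Q(t)=2\int_0^t(s-\pi(s))\,\dd s.
\]
Thus $Z$ is a $d\times d$ matrix, and $Q(1)$ is the sum of the squared step lengths. Norms of vectors and matrices are Euclidean.

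\begin{thm}\label{lower}
Let $d\ge1$ and $\epsilon>0$. There is a smooth SDE with
\begin{equation}\label{gauss}
\Pp\Big[\sup_{t\le1}|\UG(t)|^2\le1+\epsilon\Big]\ge1-\epsilon
\end{equation}
for which every sequence of partitions with cost $n$ satisfies
\[
\liminf_{n\to\infty}\Pp\Big[\sup_{t\le1}|U^n(t)|^2\ge\frac d{d+2}-\epsilon\Big]\ge1-\epsilon
\]
and, if $d\ge2$,
\[
\liminf_{n\to\infty}\Pp\Big[|U^n(1)|^2\ge\frac d{d+2}-\epsilon\Big]\ge1-\epsilon.
\]
\end{thm}

\begin{remark}\upshape
Call $\rho>0$ an \emph{attainable ratio} if some sequence with cost $n$ satisfies
\[
\limsup_{n\to\infty}\Pp[|U^n(1)|^2>\rho r]\le\Pp[|\UG(1)|^2\ge r]
\]
for all smooth SDEs and all $r>0$. The scheme (\ref{sphere}) attains $d/(d+2)$. For $d\ge2$, Theorem~\ref{lower} with $r=1+2\epsilon$ and small $\epsilon$ excludes every smaller ratio. With the supremum norm in place of the terminal value, the same holds for all $d\geq1$.
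\end{remark}

\begin{remark}\upshape
The equation in Theorem~\ref{lower} is chosen first, so the partitions may even be tailored to it. The bound cannot hold for every equation: spheres are wasteful if, say, some components of $W$ do not enter (\ref{sde}).
\end{remark}

A partition could try to cancel its accumulated error by taking long steps until $Z$ returns near zero. The next lemma shows that this fails when $d\ge2$.

\begin{lem}\label{trans}
For every $\epsilon>0$ there is $R$ such that, for all partitions and all $\lambda>0$,
\[
\Pp\Big[\sup_{t\le1}|Z(t)|\le\lambda,\ Q(1)>R\lambda^2\Big]\le\epsilon.
\]
If $d\ge2$, then $R$ can be chosen so that also $\Pp[|Z(1)|\le\lambda,\ Q(1)>R\lambda^2]\le\epsilon$.
\end{lem}

Each row of $Z$ is a time-changed $d$-dimensional Brownian motion, so the critical case is $d=2$. There the lemma rests on the fact that $\xi$ cannot keep a fixed direction.

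\section{Schemes of higher order for scalar noise}

\subsection{Attainable orders}

In this section $d=1$. A partition is \emph{sequential} if each $\pi_{m+1}$ is a measurable function of $W(\pi_0),\dots,W(\pi_m)$. Its Brownian increments are then conditionally Gaussian. We write $A_n=O_P(B_n)$ if $A_n/B_n$ is tight. For $0<b\le a$, a sequence of partitions has \emph{orders $(a,b)$} if, for every smooth SDE,
\[
X^n(1)-X(1)=O_P(n^{-a}),\qquad X^n(t)-X(t)=O_P(n^{-b})\quad\text{for each }t\in[0,1].
\]

\begin{thm}\label{orders}
Let $d=1$ and $0<b\le a$.
\begin{enumerate}
\item[(i)] If $a<1$ and $a+2b<2$, then there is a sequence of sequential partitions with $N^n\le n$ and orders $(a,b)$.
\item[(ii)] If a sequence of partitions with cost $n$ has orders $(a,b)$, then $a<1$ and $a+2b\le2$.
\end{enumerate}
\end{thm}

\begin{remark}\upshape
The attainable terminal orders are thus exactly those below $1$. Taking $a=b$ shows that the threshold for all fixed times is $2/3$. We do not know whether the boundary $a+2b=2$, $a<1$, is attained. For $b>1/2$ the finite-dimensional distributions of $U^n$ converge to zero, so every ratio $\rho>0$ is attainable. Since Gaussian steps are symmetric, the hypothesis of~\cite{FO} which excludes these schemes is the convergence of the conditional moments.
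\end{remark}

\begin{remark}\upshape
The gain cannot be seen in mean square. Indeed, $-Z$ is the error in approximating $\int W\,\dd W$, and Lemma~\ref{clock} gives $\liminf n\E[Z(1)^2]\ge1/6$. Our step size rule also involves a density argument and non-explicit constants. It is not meant to compete in practice with the Milstein scheme, which reaches order $1$ by changing the update.
\end{remark}

\subsection{Controlling the error}

To leading order the error is an integral with respect to $Z$, with an integrand which depends on the equation. We reduce all such integrals to finitely many quantities which do not.

Fix $\ell\ge1$. For words $\alpha$ in the letters $0,1$, of length $|\alpha|$, define
\[
S^\emptyset=Z,\qquad S^{\alpha j}(t)=\int_0^tS^\alpha(\pi(s))\,\dd W^j(s),\quad j=0,1,
\]
and let $S=(S^\alpha)_{|\alpha|\le\ell}$. Denote the coordinate vectors by $e_\alpha$. Define matrices $A_0,A_1$ by $A_je_\alpha=e_{\alpha j}$ if $|\alpha|<\ell$, and $A_je_\alpha=0$ if $|\alpha|=\ell$. Over a step with increments $\Delta\pi$ and $\Delta W$,
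\[
S(\pi_{m+1})=(I+A_0\Delta\pi+A_1\Delta W)S(\pi_m)+\tfrac12\big((\Delta W)^2-\Delta\pi\big)e_\emptyset.
\]
Hence a sequential partition may use the values $S(\pi_m)$.

\begin{lem}\label{exp}
Let $\pi^n$ be sequential partitions with steps of length at most $h=h_n$, where $h_n\to0$ is deterministic. Suppose that
\begin{equation}\label{top}
\int_0^1|S^\alpha(\pi(s))|^2\,\dd s=O_P(h^2)\qquad\text{whenever }|\alpha|=\ell.
\end{equation}
Then $X^n(t)-X(t)=O_P(h+|S(t)|)$ for every smooth SDE and every $t\in[0,1]$.
\end{lem}

Let $\|\alpha\|$ be the number of ones plus twice the number of zeros in $\alpha$, and put $(D_tv)^\alpha=t^{-1-\|\alpha\|/2}v^\alpha$. By Brownian scaling, $D_tS$ evolves on an interval of length $t$ as $S$ does on an interval of length $1$. Note that $|D_tv|$ decreases in $t$ and
\begin{equation}\label{dil}
|D_{2t}v|\le\tfrac12|D_tv|,\qquad |D_{t/2}v|\le2^{\ell+1}|D_tv|.
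\end{equation}
The key fact is that $S$ can be contracted in $L^q$ for any $q<1$.

\begin{lem}\label{stage}
Let $\ell\ge1$, $0<q<1$ and $\eta>0$. There are $C_0,\bar x>0$ with the following property. Suppose that a sequential partition has been built up to its point $T$, and that $t>0$ and $x\in(0,\bar x]$ are functions of the observations so far with $|D_tS(T)|\le x$. Then it can be continued sequentially up to $T+t$, with at most $C_0x^{-2}$ steps of length at most $C_0tx^2$, so that
\begin{equation}\label{contr}
\E\big[|D_tS(T+t)|^q\,\big|\,\mathcal F_T\big]\le\eta x^q,\qquad
\E\Big[\sup_{T\le s\le T+t}|D_tS(s)|^2\,\Big|\,\mathcal F_T\Big]\le C_0x^2.
\end{equation}
\end{lem}

We call such a continuation a \emph{stage} with duration $t$ and size $x$.

\subsection{Feedback scheme}\label{scheme}

Let $a,b$ be as in Theorem~\ref{orders}(i). Choose, in this order, $\kappa>0$, then $q<1<r$, then $\omega>0$, $\ell$ and $\eta>0$ so that
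\begin{gather}
a+5\kappa<1,\qquad \frac a2+b+3\kappa\le1,\qquad r<q(1+\kappa),\notag\\
r\omega<(r-1)(1-a-5\kappa),\qquad \ell\omega\ge2,\label{par}\\
2^{-r}+2^{\ell+2}\eta\sum_{j\ge0}2^{-(q(1+\kappa)-r)j}\le1.\label{eta}
\end{gather}
For large $n$ and \emph{levels} $k=0,1,\dots$, put
\[
\delta=n^{a-1+5\kappa},\quad t_k=2^k\delta,\quad x_k=2^{\kappa k}n^{-a/2-2\kappa},\quad \bar t=n^{-\omega},\quad x_*=n^{-a/2-\kappa}.
\]
Since $\delta\ge1/n$, we have $x_k\le x_*$ whenever $t_k\le\bar t$.

\emph{First phase.} Call level $0$ at time $0$. When level $k$ is called at time $T$, abort if $t_k>\bar t$. Otherwise, if $T\ge1-3\bar t$, go to the second phase. In the remaining case run a stage with duration $t_k$ and size $x_k$, and put $w=|D_{t_k}S(T+t_k)|/x_k$. At time $T+t_k$ call
\begin{itemize}
\item level $\max(k-1,0)$, if $w\le2^{-\ell-2}$;
\item otherwise level $k+j$, where $j\ge0$ is the least integer with $w\le2^{(1+\kappa)j}$.
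\end{itemize}
By (\ref{dil}), $|D_{t_k}S(T)|\le x_k$ whenever level $k$ is called at $T$. So Lemma~\ref{stage} applies.

\emph{Second phase.} It starts at a time $T_0\in[1-3\bar t,1-2\bar t)$. Let $J=\lceil\log_2n\rceil$. Run $J+1$ stages with durations $\tau_i=2^{-(i\wedge J)}(1-T_0)$, $1\le i\le J+1$, which add up to $1-T_0$. Their sizes are
\[
z_1=x_*,\qquad z_{i+1}=\max\{x_*,\,2^{\ell+1}|D_{\tau_i}S(T_i)|\},
\]
where $T_i$ is the end of stage $i$. Abort as soon as some $z_i$, $i\le J+2$, exceeds $n^{-a/2}$. Lemma~\ref{stage} applies to the first stage because $\tau_1\ge\bar t$, and to the others by (\ref{dil}).

After an abort, complete the partition with steps of length $n^{-a}$, the last one possibly shorter.

\section{Proofs}

The letter $C$ denotes constants which do not depend on $n$ or on the partition. We freely use Lenglart's inequality: a continuous local martingale starting at zero whose bracket is $O_P(c_n^2)$ is uniformly $O_P(c_n)$.

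\subsection{Two inequalities}

\begin{lem}\label{comp}
For every bounded stopping time $\tau$,
\[
\tfrac1{24}\E[\tau^2]\le\E\int_0^\tau|W|^2\dd s\le2(d+2)\E[\tau^2].
\]
For every partition and every stopping time $\varrho\le1$,
\[
\tfrac1{24}\E[Q(\varrho)]\le\E\int_0^\varrho|\xi|^2\dd s\le2(d+2)\E[Q(\varrho)].
\]
\end{lem}

\noindent\emph{Proof.} Let $A=\E\int_0^\tau|W|^2\dd s$ and $B=\E[\tau^2]$. It\^o's formula gives $\E|W(\tau)|^4=2(d+2)A$ and $\E[\tau|W(\tau)|^2]=A+dB/2$. By Cauchy--Schwarz, $(A+dB/2)^2\le2(d+2)AB$. Hence $A\le2(d+2)B$ and $B\le8(d+2)A/d^2\le24A$. Summing over the steps gives the second claim. \hfill$\square$

\begin{lem}\label{clock}
If $\{\pi^n\}$ has cost $n$, then there are random variables $\epsilon_n\to0$ in probability such that, simultaneously for all Borel sets $A\subset[0,1]$,
\[
n\int_A|\xi|^2\dd s\ge\frac{d^2}{2(d+2)}-d\,(1-|A|)-\epsilon_n,
\]
where $|A|$ is the Lebesgue measure.
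\end{lem}

\noindent\emph{Proof.} We truncate the quartic used in \cite[Lemma 3.6]{FO}. Let $r^2=d/n$ and $\phi(x)=(r^2-|x|^2)_+^2$. This function is $C^1$ with bounded second derivatives, so It\^o's formula applies. Off the sphere $|x|=r$,
\[
\tfrac12\Delta\phi(x)\le2(d+2)(|x|^2\wedge r^2)-2dr^2.
\]
Over each step, $\phi(\xi)$ decreases by at most $r^4$. Therefore
\[
-Nr^4\le M+2(d+2)\int_0^1(|\xi|^2\wedge r^2)\,\dd s-2dr^2,
\]
where $M=\int_0^1\nabla\phi(\xi)\cdot\dd W$ satisfies $\E[M^2]\le16r^6$. Multiplying by $n$ gives
\[
2(d+2)\int_0^1(n|\xi|^2\wedge d)\,\dd s\ge2d^2-d^2N/n-nM\ge d^2-o_P(1).
\]
The integrand is at most $d$ outside $A$, which proves the claim. \hfill$\square$

\subsection{Proof of Lemma~\ref{trans}}

Let $\varrho$ be the minimum of $1$ and the first time at which $|Z|>\lambda$. By Lemma~\ref{comp}, $\E[Q(\varrho)]\le24\E|Z(\varrho)|^2\le24\lambda^2$. This proves the first assertion.

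For the second we may assume $d=2$, since $|Z|$ dominates the norm of its upper left $2\times2$ block. The estimates in Steps 1 and 2 are uniform over filtrations, so they can be applied conditionally after a stopping time.

\smallskip\noindent\textbf{Step 1.} Let $z$ be a $2\times2$ matrix with $1/2\le|z|\le3/2$ and let $w\in\re^2$ with $|w|\le1$. Put $B=w+W$ and $V(t)=z+\int_0^tB\,\dd W^\top$. We show that for each $\eta>0$ and all small enough $\gamma>0$,
\begin{equation}\label{coarse}
\E|V(\tau)|^{-\gamma}\le|z|^{-\gamma}(1+\eta\gamma),
\end{equation}
uniformly in $z$, $w$ and the bounded stopping time $\tau$.

We have $V+V^\top=\Sigma+BB^\top-tI$, where $\Sigma=z+z^\top-ww^\top$. Let $t^*\in[-4,4]$ be the largest eigenvalue of $\Sigma$, and put $c^*=2t^*-\mathrm{tr}\,\Sigma$. The smallest eigenvalue of $BB^\top-tI$ is $-t$. Comparing smallest eigenvalues, and then traces, gives
\begin{equation}\label{pin}
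|t-t^*|\le2|V(t)|,\qquad \big||B(t)|^2-c^*\big|\le7|V(t)|.
\end{equation}
We deduce that for $0<\epsilon\le1/4$,
\begin{equation}\label{ball}
\Pp\Big[\inf_{t\ge0}|V(t)|<\epsilon\Big]\le C\epsilon^{1/8}.
\end{equation}
If $t^*\le\epsilon^{1/4}$, the event forces $V$ to move by $1/4$ before time $3\epsilon^{1/4}$. By Doob's inequality this has probability at most $C\epsilon^{1/4}$. Suppose now that $t^*>\epsilon^{1/4}$. The oscillation of $|B|^2$ over $|t-t^*|\le2\epsilon$ has $L^2$ norm at most $C\sqrt\epsilon$, so it exceeds $\epsilon^{3/8}$ with probability at most $C\epsilon^{1/4}$. If it does not, the event forces $||B(t^*)|^2-c^*|\le8\epsilon^{3/8}$. The density of $|B(t^*)|^2$ is at most $1/(2t^*)$, so (\ref{ball}) follows.

Let $L=\log|V|$. By (\ref{ball}), $\E\exp(\sup_tL^-(t)/16)\le C$. Also $\E\sup_{t\le R}|V(t)|^2\le CR^2$ for $R\ge1$. It\^o's formula gives
\begin{equation}\label{log}
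\dd L=\frac{B^\top V\,\dd W}{|V|^2}+\frac{|B|^2|V|^2-|V^\top B|^2}{|V|^4}\,\dd t.
\end{equation}
The drift is nonnegative, so $L$ is a submartingale.

Let $R\ge8$. By (\ref{pin}), $|V(t)|\ge R/4$ for $t\ge R$. Define $Y=L(\tau)$ if $\tau\le R$ and $Y=\log(R/4)$ otherwise, so that $Y\le L(\tau)$. Put $P=\Pp[\tau>R]$. We have two bounds:
\begin{align*}
\E[Y]&=\E[L(\tau\wedge R)]-\E\big[\log(4|V(R)|/R);\,\tau>R\big]\ge L(0)-C\sqrt P,\\
\E[Y]&\ge P\log(R/4)-C.
\end{align*}
The second gives $\E[Y]\ge L(0)$ unless $P\le C/\log(R/4)$. So in all cases $\E[Y]\ge L(0)-C/\sqrt{\log(R/4)}$. Fix $R$ for which this is at least $L(0)-\eta/2$. Now $\E e^{|Y|/16}$ is bounded by a constant depending only on $R$. Hence, for $\gamma\le1/32$,
\[
\E e^{-\gamma(Y-L(0))}\le1+\eta\gamma/2+C_R\gamma^2,
\]
which proves (\ref{coarse}).

\smallskip\noindent\textbf{Step 2.} Let $V(t)=z+\int_0^tW\,\dd W^\top$. We show that for some $\gamma>0$,
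\begin{equation}\label{super}
\E|V(\tau)|^{-\gamma}\le|z|^{-\gamma}
\end{equation}
for all $z\ne0$ and all bounded stopping times $\tau$. By scaling, assume $|z|=1$. For $0<\rho\le1/2$, let $\sigma$ be the minimum of $1$ and the first time at which $|W|$ or $|V-z|$ reaches $\rho$. Put $\tau'=\tau\wedge\sigma$. By (\ref{log}), the drift of $|V|^{-\gamma}$ before $\sigma$ is
\[
-\gamma|V|^{-\gamma-4}\Big\{|W|^2|V|^2-\Big(1+\frac\gamma2\Big)|V^\top W|^2\Big\}
\le-\gamma\Big\{W^\top(I-zz^\top)W-C(\rho+\gamma)|W|^2\Big\}.
\]
The matrix $I-zz^\top$ is positive semidefinite with trace $1$. Hence $W^\top(I-zz^\top)W\ge(v\cdot W)^2/2$ for a fixed unit vector $v$. Apply Lemma~\ref{comp} to $v\cdot W$ and to $W$. For a small fixed $\rho$ and all small $\gamma$, we get
\[
\E|V(\tau')|^{-\gamma}\le1-\gamma\E[\tau'^2]/100.
\]
By Lemma~\ref{comp} again,
\[
\rho^4\,\Pp[\tau>\sigma]\le\E\big[\tau'^2+|W(\tau')|^4+|V(\tau')-z|^2\big]\le C\E[\tau'^2].
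\]
Applying (\ref{coarse}) at time $\sigma$ on $\{\tau>\sigma\}$ gives
\[
\E|V(\tau)|^{-\gamma}\le\E|V(\tau')|^{-\gamma}+2\eta\gamma\,\Pp[\tau>\sigma].
\]
This is at most $1$ if we choose $\eta$, and then $\gamma$, small enough.

\smallskip\noindent\textbf{Step 3.} Let $\Lambda>1$ and $c=\Lambda\lambda$. Let $\mu$ be the first index $m$ with $|Z(\pi_m)|\ge c$, or $\infty$ if there is none. By (\ref{super}), $|Z(\pi_m)|^{-\gamma}$ is a supermartingale from the index $\mu$ on. Therefore
\[
\Pp[\mu<\infty,\ |Z(1)|\le\lambda]\le\Lambda^{-\gamma}.
\]
Over a step, $\Delta Z+\Delta Z^\top=\Delta W\Delta W^\top-\Delta\pi I$ has the eigenvalue $-\Delta\pi$. So all steps are shorter than $4c$ on $\{\mu=\infty\}$. Let $\varrho$ be the minimum of $1$, $\pi_\mu$ and the first time at which a step has lasted $4c$. Then $\varrho=1$ on $\{\mu=\infty\}$.

Put $F_m=Z(\pi_m\wedge\varrho)-Z(\pi_{m-1}\wedge\varrho)$. The Burkholder--Davis--Gundy and H\"older inequalities give
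\[
\E\sum_m|F_m|^4\le C\,\E\sum_m(\pi_m\wedge\varrho-\pi_{m-1}\wedge\varrho)^4\le Cc^2\E[Q(\varrho)].
\]
Since $|Z(\varrho)|\le c+\max_m|F_m|$, Lemma~\ref{comp} yields $\E[Q(\varrho)]\le Cc^2+Cc\sqrt{\E[Q(\varrho)]}$. Thus $\E[Q(\varrho)]\le Cc^2$, and
\[
\Pp[|Z(1)|\le\lambda,\ Q(1)>R\lambda^2]\le\Lambda^{-\gamma}+C\Lambda^2/R.
\]
Choose $\Lambda$ and then $R$ large. \hfill$\square$

\subsection{Proof of Theorem~\ref{lower}}

Let $K\ge2$ and $\theta>0$. For $1\le k\le K$, take a smooth function $\chi_k:\re\to[0,1]$ which is supported in $((k-1)/K,k/K)$ and equals $1$ on an interval $I_k$ of length $1/K-1/K^2$. Put $\chi_0\equiv\theta$ and $c=\sqrt2/d$. Consider the smooth SDE whose solution is $(t,W,Y_0,\dots,Y_K)$, where
\[
\dd Y_k(t)=c\,\chi_k(t)W(t)\,\dd W(t)^\top,\qquad Y_k(0)=0.
\]
The scheme is exact for $t$ and $W$. The normalised error in $Y_k$ is
\begin{equation}\label{Uk}
U^n_k(t)=-c\sqrt n\int_0^t\chi_k\,\xi\,\dd W^\top+c\sqrt n\int_0^t\big(\chi_k(\pi(s))-\chi_k(s)\big)W(\pi(s))\,\dd W^\top.
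\end{equation}
In particular $U^n_0=-c\theta\sqrt n\,Z$.

\begin{lem}\label{conc}
Let $R,\epsilon>0$. If $K$ is large enough, then every sequence with cost $n$ satisfies
\[
\limsup_{n\to\infty}\Pp\Big[nQ(1)\le R,\ \sum_{k=1}^K|U^n_k(1)|^2<\frac d{d+2}-\epsilon\Big]\le\epsilon.
\]
\end{lem}

\noindent\emph{Proof.} Let $\varrho=1\wedge\inf\{t:nQ(t)>R\}$, so that $\varrho=1$ on $\{nQ(1)\le R\}$. We have $\int_0^\varrho(s-\pi(s))^2\dd s\le(R/n)^{3/2}$. Hence the second term in (\ref{Uk}), stopped at $\varrho$, tends to zero in probability. Denote by $M_k$ the first term stopped at $\varrho$. By Lemma~\ref{comp},
\[
\sum_{k=1}^K\E|M_k(1)|^2\le\frac{2n}d\,\E\int_0^\varrho|\xi|^2\dd s\le12R.
\]
For $\beta>0$, let $\sigma_k$ be the first time at which $|M_k|=\beta$. Let $\nu$ be the number of $k\ge1$ with $\sigma_k\le1$. Then $\E[\nu]\le12R/\beta^2$. Use It\^o's formula before $\sigma_k$, and the inequality $|y|^2\ge|x|^2+2x\cdot(y-x)$ after it, to get
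\[
|M_k(1)|^2\ge\frac{2n}d\int_0^{\sigma_k\wedge\varrho}\chi_k^2|\xi|^2\dd s+2\int_0^1M_k(s\wedge\sigma_k)\cdot\dd M_k(s).
\]
The last terms are orthogonal for different $k\geq1$, because the supports are disjoint. Their sum $M$ therefore satisfies $\E[M^2]\le48\beta^2R$.

Apply Lemma~\ref{clock} to the union $A$ of those $I_k$ for which $\sigma_k>1$. Since $1-|A|\le(1+\nu)/K$, we obtain on $\{nQ(1)\le R\}$
\[
\sum_{k=1}^K|M_k(1)|^2\ge\frac d{d+2}-\frac{2(1+\nu)}K-|M|-o_P(1).
\]
Choose $\beta$ small and then $K$ large. \hfill$\square$

\smallskip
By (\ref{UG}), the components of $\UG$ are $-d^{-1}\int\chi_k\,\dd\hat W$. Fix $\theta$ so small that the squared supremum of the component $k=0$ exceeds $\epsilon/2$ with probability at most $\epsilon/2$. The sum of the squared norms of the other components is $\int_0^t\sum_{k\ge1}\chi_k^2\,\dd s\le1$ plus a martingale with variance at most $4/K$. So (\ref{gauss}) holds for large $K$.

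Next apply Lemma~\ref{trans} with $\lambda=1/(c\theta\sqrt n)$. It gives $R$, independent of $n$ and $K$, such that
\[
\Pp\Big[\sup_{t\le1}|U^n_0(t)|\le1,\ nQ(1)>R\Big]\le\epsilon/2.
\]
For $d\ge2$ the same holds with $|U^n_0(1)|$ in place of the supremum. Both claims now follow from Lemma~\ref{conc}, applied with this $R$ and with $\epsilon/2$. \hfill$\square$

\subsection{Proof of Lemma~\ref{exp}}\label{pf:exp}

We may assume that the $f_j$ have compact support. Indeed, cut them off outside a ball of radius $R+1$. For the modified equation, $X^n\to X$ uniformly in probability by the estimate below. So on $\{\sup|X|\le R\}$ neither the solution nor the scheme is changed, up to an event of vanishing probability. Then let $R\to\infty$.

Write $O(h^\gamma)$ for a process whose $L^r$ norm is at most $C_rh^\gamma$ for every $r<\infty$, uniformly in time. Since $[\pi(s),s]\subset[s-h,s]$, the increments of $W$ and $X^n$ over $[\pi(s),s]$ are $O(h^{1/2})$. The Burkholder--Davis--Gundy and Gronwall inequalities show that $E=X^n-X$ and $S$ satisfy $\sup|E|+\sup|S|=O(h^{1/2})$. Consequently
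\begin{equation}\label{Sinc}
S(s)-S(\pi(s))=O(h),\qquad X^n(\pi(s))-X(s)=E(s)-f_1(X(s))\xi(s)+O(h).
\end{equation}

\smallskip\noindent\textbf{Step 1.} Let $J_j=Df_j(X)$, and let $Y$ solve $\dd Y=\sum_jJ_jY\,\dd W^j$ with $Y(0)=I$. By Taylor's formula,
\[
\dd E=\sum_{j=0,1}\big\{J_j(E-f_1(X)\xi)+O(h)\big\}\,\dd W^j.
\]
Variation of constants gives
\begin{equation}\label{voc}
Y(t)^{-1}E(t)=-\int_0^tY^{-1}J_1f_1(X)\,\dd Z+\int_0^tY^{-1}(J_1^2-J_0)f_1(X)\,\xi\,\dd s+O(h).
\end{equation}
Let $\mathcal G$ be the class of processes $g=Y^{-1}\phi(X)$ with $\phi\in C_c^\infty(\re^p;\re^p)$. By It\^o's formula, $\dd g=L_0g\,\dd s+L_1g\,\dd W$ with $L_0g,L_1g\in\mathcal G$. Let $\bar\pi(s)$ be the right end of the step containing $s$. It is known at time $\pi(s)$, so integration by parts on each step gives
\begin{equation}\label{nobias}
\int_0^tg\,\xi\,\dd s=\int_0^tg(\pi(s))\,(\bar\pi(s)\wedge t-s)\,\dd W(s)+O(h)=O(h).
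\end{equation}
Thus only the first integral in (\ref{voc}) matters.

\smallskip\noindent\textbf{Step 2.} We show that for all $g\in\mathcal G$ and all $|\alpha|\le\ell+1$,
\begin{equation}\label{ind}
\int_0^tg\,\dd S^\alpha=O_P(h+|S(t)|).
\end{equation}
The case $\alpha=\emptyset$ then proves the lemma. For $|\alpha|=\ell+1$, (\ref{ind}) follows from (\ref{top}). For $|\alpha|\le\ell$, integration by parts and (\ref{Sinc}) give
\[
\int_0^tg\,\dd S^\alpha=g(t)S^\alpha(t)-\sum_{j=0,1}\int_0^tL_jg\,\dd S^{\alpha j}-\int_0^tL_1g\,\dd\langle S^\alpha,W\rangle+O(h).
\]
The bracket vanishes if $\alpha$ ends in $0$, and equals $S^{\beta0}$ if $\alpha=\beta1$. If $\alpha=\emptyset$ it equals $\int\xi\,\dd s$, which is covered by (\ref{nobias}). So (\ref{ind}) follows by downward induction on $|\alpha|$, treating for each length the words ending in $0$ first. \hfill$\square$

\subsection{Proof of Lemma~\ref{stage}}

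By scaling and the strong Markov property we may take $T=0$ and $t=1$, and let $S$ start from a deterministic value $xy_0$ with $|y_0|\le1$.

\smallskip\noindent\textbf{Step 1: the limiting control problem.} Let $(W,B)$ be a planar Brownian motion with its natural filtration. For a bounded predictable process $u$, consider
\begin{equation}\label{lim}
\dd y=A_0y\,\dd s+A_1y\,\dd W+e_\emptyset u\,\dd B,\qquad y(0)=y_0.
\end{equation}
We show that $\inf_u\E|y(1)|^q=0$. Let $\Psi$ solve
\[
\dd\Psi=\Psi(A_1^2-A_0)\,\dd s-\Psi A_1\,\dd W,\qquad\Psi(0)=I.
\]
Then $\Psi(1)y(1)=y_0+\int_0^1\Psi e_\emptyset u\,\dd B$, and $\Psi(1)^{-1}$ has moments of all orders. Fix $q'\in(q,1)$. Let $\mathcal R$ be the closure of the linear space of all such integrals $\int_0^1\Psi e_\emptyset u\,\dd B$ for the metric $\E|\cdot|^{q'}$. By H\"older's inequality, it suffices to show that $\mathcal R$ contains all constant vectors.

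We use the following form of the doubling argument. Let $\dd M=g_0\,\dd s+g\,\dd\beta$, where $\beta$ is $W$ or $B$, and $g_0,g$ are continuous adapted processes with square integrable suprema.
\begin{quote}
$(*)$ If $\int_0^1u\,\dd M\in\mathcal R$ for all bounded predictable $u$, then $\zeta g(s)\in\mathcal R$ for all $s<1$ and all bounded $\mathcal F_s$-measurable $\zeta$.
\end{quote}
To prove $(*)$, let $R>0$, $0<\tau<1-s$ and $\lambda=\sqrt{R/\tau}$. Take $u=\lambda\zeta$ from time $s$ until $\lambda(\beta-\beta(s))$ hits $1$ or time $s+\tau$ is reached, and $u=0$ otherwise. Then $\int u\,\dd\beta=\zeta\Gamma_R$. Here $\Gamma_R$ is independent of $\mathcal F_s$, and is distributed as the value at time $R$ of a Brownian motion stopped at level $1$. Moreover,
\[
\Big\|\int_0^1u\,\dd M-\zeta g(s)\Gamma_R\Big\|_2\le C\sqrt R\Big(\sqrt\tau+\sup_{s\le s'\le s+\tau}\|g(s')-g(s)\|_2\Big),
\]
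which tends to zero with $\tau$. The variable $1-\Gamma_R$ is nonnegative, has mean $1$, and tends to zero in probability as $R\to\infty$. Since $q'<1$, it follows that $\E|1-\Gamma_R|^{q'}\to0$. Choosing $R$ large and then $\tau$ small proves $(*)$.

Let $\mathcal V$ be the linear space of vectors $v$ such that $\zeta\Psi(s)v\in\mathcal R$ for all $s\le1$ and all $\zeta\in L^2(\mathcal F_s)$. As $\mathcal R$ is closed, it is enough to check this for $s<1$ and bounded $\zeta$. Applying $(*)$ to $\dd M=\Psi e_\emptyset\,\dd B$ gives $e_\emptyset\in\mathcal V$.

Let $v\in\mathcal V$. Then $\int_0^1u\,\dd(\Psi v)\in\mathcal R$ for elementary $u$, and so for all bounded predictable $u$. By $(*)$, $A_1v\in\mathcal V$. Hence, for bounded $\mathcal F_s$-measurable $\zeta$ and a grid $\{s_i\}$ of $[s,s+\tau]$, the space $\mathcal R$ contains
\[
\zeta\sum_i\big(W(s_{i+1})-W(s_i)\big)\Psi(s_{i+1})A_1v.
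\]
As the mesh tends to zero, these sums converge in $L^1$ to
\[
\zeta\int_s^{s+\tau}\big(\Psi A_1v\,\dd W-\Psi A_1^2v\,\dd s'\big)=-\zeta\big(\Psi(s+\tau)-\Psi(s)\big)v-\zeta\int_s^{s+\tau}\Psi A_0v\,\dd s'.
\]
So the last integral term belongs to $\mathcal R$. Dividing by $\tau$ and letting $\tau\to0$ gives $A_0v\in\mathcal V$.

Thus $\mathcal V$ contains $e_\emptyset$ and is invariant under $A_0$ and $A_1$, so it is the whole space. Taking $s=0$ shows that $\mathcal R$ contains all constants.

\smallskip\noindent\textbf{Step 2: from controls to step sizes.} The map $u\mapsto y(1)$ is continuous from $L^2(\dd s\otimes\dd\Pp)$ to $L^2$. By density, we can therefore achieve $\E|y(1)|^q<\eta/4$ with a control of the following form. For some $k$, it is equal to $u_i$ on $(i/k,(i+1)/k]$. Each $u_i$ is a function of the increments of $(W,B)$ over the preceding $i$ intervals. This function takes finitely many values, all nonzero, and is continuous outside a Lebesgue null set.

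For small $x$, define a sequential partition and a process $B^x$ recursively. Compute $u_i$ from the earlier increments of $(W,B^x)$. Split $(i/k,(i+1)/k]$ into $\lceil(2kx^2u_i^2)^{-1}\rceil$ equal steps, and put $\dd B^x=\dd Z/(xu_i)$ on this interval. There are $O(x^{-2})$ steps, of lengths $2x^2u_i^2(1+O(x^2))$.

On a step of length $\Delta$, the integral $\int\xi^2\dd s$ has conditional mean $\Delta^2/2$ and variance $O(\Delta^4)$. The integral $\int\xi\,\dd s$ has conditional mean $0$ and variance $\Delta^3/3$. Hence $\langle B^x\rangle(s)\to s$ and $\langle B^x,W\rangle(s)\to0$ in probability as $x\to0$. By the martingale central limit theorem, $(W,B^x)$ converges in law to $(W,B)$.

The process $y^x=S/x$ solves
\[
\dd y^x=A_0y^x(\pi(s))\,\dd s+A_1y^x(\pi(s))\,\dd W+e_\emptyset u\,\dd B^x,\qquad y^x(0)=y_0.
\]
Its component $\emptyset$ is a fixed functional of $(W,B^x)$, continuous almost everywhere for the limit law. Every other component is an integral of a shorter one with respect to $\dd s$ or $\dd W$. Joint convergence in law of adapted c\`adl\`ag integrands with $W$ implies joint convergence of such integrals \cite[Theorem~2.2]{KP1}. By induction on the length of the word, $y^x$ converges in law to the solution of (\ref{lim}).

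Since the steps are $O(x^2)$, Doob's inequality gives $\E\sup|y^x|^2\le C$, whatever the initial value in the unit ball. This is the second bound in (\ref{contr}). It also provides uniform integrability, so $\E|y^x(1)|^q<\eta/2$ for all small $x$.

\smallskip\noindent\textbf{Step 3: uniformity in $y_0$.} Once $u$ is fixed, the partition depends only on $x$ and on the increments of $W$. Along any partition, changing the initial value of $y^x$ by $v$ changes $y^x(1)$ by at most $C_\ell|v|$ in $L^2$, where $C_\ell$ depends only on $\ell$. Take a finite net of the unit ball, of mesh $\epsilon$ with $(C_\ell\epsilon)^q\le\eta/2$. Given $y_0$, use the rule built for the nearest point of the net. This gives the first bound in (\ref{contr}). As finitely many rules are involved, $C_0$ and $\bar x$ can be chosen uniformly. \hfill$\square$

\subsection{Proof of Theorem~\ref{orders}}

\noindent\textbf{Part (i).} We use the scheme of Section~\ref{scheme} for large $n$, and the equidistant partition for the remaining $n$. Every stage has duration at most $2\bar t$ and size at most $n^{-a/2}$. Hence all steps have length at most $h=n^{-a}$ for large $n$. Their number is at most
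\[
C_0n^{a+4\kappa}/\delta+C_0(J+1)n^{a+2\kappa}+n^a+1=O(n^{1-\kappa}),
\]
which is less than $n$ for large $n$.

In the first phase, levels are called at multiples of $\delta$. Let $P(T,k)$ be the probability that level $k$ is called at time $T$, with $P(T,k)=0$ for $T<0$. We claim that
\begin{equation}\label{levels}
P(T,k)\le2^{-rk}.
\end{equation}
This is clear if $T=0$ or $k=0$. In the second branch of the rule, a rise by $j\ge0$ levels requires $w>2^{-\ell-2}2^{(1+\kappa)j}$. By (\ref{contr}) it has conditional probability at most $2^{\ell+2}\eta\,2^{-q(1+\kappa)j}$. So for $k\ge1$,
\[
P(T,k)\le P(T-t_{k+1},k+1)+2^{\ell+2}\eta\sum_{j=0}^k2^{-q(1+\kappa)j}P(T-t_{k-j},k-j).
\]
Now (\ref{levels}) follows from (\ref{eta}) by induction on $T$. In particular, the first phase aborts with probability at most $C\delta^{-1}(\delta/\bar t)^r$, which tends to zero by (\ref{par}).

In the second phase, (\ref{contr}) and (\ref{eta}) give $\E[z_{i+1}^q\,|\,\mathcal F_{T_{i-1}}]\le x_*^q+z_i^q/2$ whenever stage $i$ is run. Setting $z_i=0$ if it is never computed, we get $\E[z_i^q]\le2x_*^q$. So the second phase aborts with probability at most $2(J+2)n^{-q\kappa}$, which also tends to zero. If there is no abort, then
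\[
|S(1)|\le\tau_{J+1}z_{J+2}\le1/n.
\]

Let $|\alpha|=\ell$. During a stage of duration $t$ we have $|S^\alpha|\le t^{\ell/2}|D_tS|$. By (\ref{contr}), the integral in (\ref{top}), stopped at the time of an abort, has expectation at most $C_0(2\bar t)^\ell\le Cn^{-2}$. Hence (\ref{top}) holds, and Lemma~\ref{exp} gives $X^n(1)-X(1)=O_P(n^{-a})$.

Finally fix $t<1$. For large $n$, and unless the scheme aborts, $t$ lies in a stage of the first phase. A stage of level $k$ which contains $t$ starts at one of $2^k$ possible times. By (\ref{levels}) it occurs with probability at most $2^{-(r-1)k}$, so the level of the stage containing $t$ is tight. Given the start and the level $k$ of that stage, (\ref{contr}) bounds the conditional second moment of $S(t)$ by $C_0t_k^2x_k^2$. Therefore
\[
S(t)=O_P(t_0x_0)=O_P(n^{a/2-1+3\kappa})=O_P(n^{-b}).
\]
Lemma~\ref{exp} completes the proof.

\smallskip\noindent\textbf{Part (ii).} For the smooth SDE with solution $(t,W,\int s\,\dd s,\int W\,\dd W)$, the error is $(0,0,-Q/2,-Z)$. Hence $Q(1)=O_P(n^{-a})$ and $Z(t)=O_P(n^{-b})$ for every $t$.

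If $a\ge1$, then $nQ(1)$ is tight. Lemma~\ref{conc} then gives a smooth SDE for which $U^n(1)$ does not tend to zero in probability. This contradicts $a>1/2$, so $a<1$.

Let $b'<b$, $\lambda=n^{-b'}$ and $A=\{t\le1:|Z(t)|\le\lambda\}$. By dominated convergence, $\E[1-|A|]\to0$. Lemma~\ref{clock} gives
\begin{equation}\label{occ}
n\int_A\xi^2\,\dd s\ge\frac16-o_P(1).
\end{equation}
Let $\psi(z)=z^2$ for $|z|\le\lambda$ and $\psi(z)=2\lambda|z|-\lambda^2$ otherwise. By the It\^o--Tanaka formula,
\[
\int_A\xi^2\,\dd s=\psi(Z(1))-\int_0^1\psi'(Z)\,\dd Z.
\]
Lemma~\ref{comp} and Lenglart's inequality give $\langle Z\rangle(1)=O_P(n^{-a})$. Since $|\psi'|\le2\lambda$, the right side is $O_P(n^{-b'-a/2})$. Comparison with (\ref{occ}) yields $b'+a/2\le1$. Letting $b'\uparrow b$ gives $a+2b\le2$. \hfill$\square$

\end{document}
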